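# Chamfer Distance in O(n(d + ε⁻²)) Time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For sets $A,B$ of at most $n$ points in dimension $d$, the $\ell_p$ Chamfer distance is
$$\mathrm{CH}(A,B)=\sum_{a\in A}r_a,\qquad r_a=\min_{b\in B}\|a-b\|_p .$$
The table lists running times for a $(1\pm\varepsilon)$-approximation with constant success probability.

| Reference | Norm | Time |
|---|---|---|
| Bakshi, Indyk, Jayaram, Silwal, Waingarten [1] | $\ell_1,\ell_2$ | $O(nd\log n/\varepsilon^2)$ |
| Feng, Indyk [2] | $\ell_1$ | $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$ |
| Feng, Woodruff [3]; see also [4] | $\ell_2$ | $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$ |
| Feng, Woodruff [3] | $1<p<2$, large $d$ | $O(nd\,\mathrm{poly}(\log\log n,\log\frac1\varepsilon)/\varepsilon^2)$ |
| **This paper** | $1\le p\le2$ | $O(nd+n/\varepsilon^2)$ |

We use the model of [2]: a word RAM with $\Theta(\log n)$-bit words and integer coordinates in $[0,U)$. We assume $U,d,1/\varepsilon\le n^{O(1)}$. Section 8 treats real inputs.

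**Theorem.** Fix a rational $p\in[1,2]$. There is a randomized algorithm that runs in time $O(n(d+\varepsilon^{-2}))$ and, with probability at least $99/100$, outputs a number in $(1\pm\varepsilon)\,\mathrm{CH}(A,B)$.

The theorem removes all logarithmic factors and replaces the product $d\cdot\varepsilon^{-2}$ by a sum. Every algorithm needs $\Omega(nd)$ time, because one coordinate can decide whether the answer is zero. So the bound is **optimal whenever $\varepsilon\ge d^{-1/2}$**. The earlier bounds do not reach $O(nd)$ even for constant $\varepsilon$, and at $\varepsilon=d^{-1/2}$ they exceed $nd^2$.

The preliminaries of [3] summarize the cost of the framework of [2] as $O(nd\log\log n+n(d+K/\varepsilon^2)\log(K/\varepsilon^2))$, where $K$ is a quadtree distortion. This expression appears to omit the $\Theta(\varepsilon^{-2})$ exact scans of $B$ with which [2] ends; the main theorems of [3] are those in the table. Our theorem improves on this expression as well.

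**Approach.** As in [1], importance sampling reduces the problem to estimating the mean of a bounded function. Section 3 carries out this reduction within our time bound.

Earlier algorithms then spend $\Theta(nd)$ time on each of $\varepsilon^{-2}$ samples. We show that, after $O(nd)$ preprocessing, $r_a$ can be estimated with error $O(k^{-1/2})$ in time $O(nk)$, for every $k$ (Sections 4 and 6). Multilevel Monte Carlo combines many rough estimates with a few accurate ones (Section 7). This alone gives time $O(nd+n\varepsilon^{-2}\log^2d)$. Evaluating estimates in batches (Section 5) removes the remaining logarithms.

## 2. Conventions

Write $\|\cdot\|=\|\cdot\|_p$ and $\mu=\mathrm{CH}(A,B)$. The symbol $\log$ means $\log_2$. Constants may depend on $p$ and on the exponents in $n^{O(1)}$. For a random variable, $\|X\|_{L^4}=(\mathbb E X^4)^{1/4}$.

Assume $U$ is a power of two. By repeating points, assume $|B|=n=2^H\ge2$. Fix a large constant integer $q\ge24$. Pad with zero coordinates so that $d=D^q$, where $D$ is a power of two exceeding a large constant. This increases $d$ by a constant factor. Put
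$$\lambda=\log d,\qquad t=D^{12}.$$
For large enough $q$ we have $t^2\le d$ and $t^2=O(n)$.

The *coordinate tree* is the $D$-ary tree of depth $q$ whose leaves are the coordinates. We write $x_v$ for the restriction of $x$ to the leaves below node $v$.

The *Morton order* sorts nonnegative integer vectors by their interleaved bits. Every dyadic cube is an interval of this order. Hence, if a dyadic cube contains $x$ and a point of a set $G$, it contains the predecessor or the successor of $x$ in $G$. Two vectors can be compared in time linear in their dimension, using the leading bits of their coordinatewise XORs.

**Precision.** Outside Section 5, nonintegers are kept to $O(\log n)$ bits. Leading bits, and the powers $z^p$ and $z^{1/p}$ to relative error $n^{-C}$, take $O(1)$ time using tables of size $O(\sqrt n)$ and Taylor polynomials of constant degree. All nonzero sampling probabilities are at least $n^{-O(1)}$. We round them to dyadic rationals and reweight by the rounded values, which changes the variance bounds only by constant factors. Upper bounds are rounded up. Nonzero distances are at least 1, so the remaining rounding errors are negligible against every accuracy we require.

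## 3. Reduction to a bounded mean

**Lemma 1 (crude bounds).** In time $O(nd)$ one can compute random numbers $R_a\ge r_a$, for all $a\in A$, with $\mathbb E R_a\le4d^2r_a$.

*Proof.* We use two shifted quadtrees, as in [2]. Let $\mathrm{lev}(x,y)$ be the least $\ell\ge0$ with $\lfloor x/2^\ell\rfloor=\lfloor y/2^\ell\rfloor$. Draw two independent uniform shifts $z\in\{0,\dots,U-1\}^d$. Let $\ell_a$ be the minimum of $\mathrm{lev}(a+z,b+z)$ over both shifts and all $b\in B$. Put $R_a=d(2^{\ell_a}-1)\ge r_a$.

Let $b^*$ be nearest to $a$, and let $\sigma=\|a-b^*\|_1\le dr_a$. One shift separates $a$ and $b^*$ at level $\ell$ with probability at most $\sigma/2^\ell$. Therefore
$$\mathbb E[2^{\ell_a}-1]\le\sum_{\ell\ge0}2^\ell\min(1,\sigma^2/4^\ell)\le4\sigma .$$

It remains to compute $\min_b\mathrm{lev}(a,b)$ for all shifted points in linear time. We adapt Kirkpatrick–Reisch range reduction [5].

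We maintain a partition of the points into groups. Each $a$ has an offset and a recorded bound. The invariant is that the answer for $a$ is the smaller of its recorded bound and
$$\text{offset}+\min\{\mathrm{lev}(a,b): b\in B\text{ in the group of }a\}.$$
Initially there is one group, offsets are 0, and bounds are $\infty$. Coordinates have $L=O(\log n)$ bits, with $L$ a power of two.

At the start of round $j=0,1,\dots$, coordinates have $h=L/2^j$ bits, and each point is packed into $d/2^j$ words of $L$ bits. Radix sort the points into classes according to their group and the high halves of all their coordinates. Then process each class.

- If the class has no point of $B$, its points stay in the old group, keep their high halves, and add $h/2$ to their offsets.
- Otherwise choose a point $b_0\in B$ in the class. Each $a$ in the class updates its bound with offset $+\,\mathrm{lev}(a,b_0)$. The point $b_0$ stays in the old group and keeps its high halves. The other points of the class form a new group and keep their low halves.

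If two points have equal high halves, their level is that of their low halves, which is at most $h/2$. Otherwise it is $h/2$ plus the level of their high halves. So the invariant is preserved.

Masks and shifts merge pairs of half-empty words, in the same layout for all points. To compute a level, XOR the two points, OR the resulting words, fold the $2^j$ fields together in $j$ steps, and take the leading bit. Round $j$ thus costs $O(n(d/2^j+j+1))$. These costs sum to $O(nd)$ over $j\le\lambda$.

Stop when $h=1$ or each point occupies one word. In the first case, sorting for equality finishes the task. In the second, interleave the bits with $O(1)$ table lookups per point, radix sort by group and Morton order, and inspect each $a$'s predecessor and successor from $B$. ∎

The next sketch is a discrete version of Indyk's stable sketch [6]. We apply it quickly using the idea of the mailman algorithm [7].

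**Lemma 2 (sketch).** There are a constant $C_0$ and a random integer $m\times d$ matrix $T$, with $m=O(\lambda)$, such that every fixed $x$ is *typical* with probability at least $1-d^{-6}$. Here typical means:

1. at least $m/8$ entries of $Tx$ have absolute value at least $\|x\|/2$;
2. at most $m/1000$ entries have absolute value greater than $C_0\|x\|$.

The vectors $Tx_v$, for all internal nodes $v$, can be computed in total expected time $O(d)$.

*Proof.* The entries are independent copies of a variable $\xi$. For $p=2$, $\xi$ is a random sign. For $p<2$, it is a random sign times $\lceil2^{G/p}\rceil$, where $\Pr[G\ge j]=2^{-j}$ for integers $j\ge0$. The algorithm aborts in the negligible event that some $G$ exceeds $C\log n$.

Let $\|x\|=1$ and $y=\sum_i\xi_ix_i$. We claim that
$$\Pr[|y|\ge1/2]\ge3/16,\qquad \Pr[|y|>u]=O(1/u)\quad(u\ge1).$$
For $p=2$, these follow from Paley–Zygmund (as $\mathbb Ey^4\le3$) and Chebyshev.

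For $p<2$, we have $\Pr[|\xi|\ge w]\ge w^{-p}/2$ for $w\ge1$, and $\Pr[|\xi|>w]\le4w^{-p}$ for $w>0$. Thus some $|\xi_ix_i|$ is at least 1 with probability at least $1-e^{-1/2}>3/8$. In that event, at least one of the two signs of that term gives $|y|\ge1$. This proves the first bound. Chebyshev's inequality over the signs gives the second:
$$\Pr[|y|>u]\le\sum_i\mathbb E\min\Big(1,\frac{\xi_i^2x_i^2}{u^2}\Big)\le\sum_i\int_0^1 8w\Big(\frac{|x_i|}{uw}\Big)^p dw=\frac{8u^{-p}}{2-p}.$$
Hoeffding's inequality now gives typicality.

For the running time, split the rows into $O(1)$ bands of at most $(\log D)/12$ rows. Generating an entry uses at most three coin flips on average, with bounded variance. Call a column of a band *long* if it uses more than $(\log D)/2$ flips. By Chebyshev, this has probability $O(1/\log D)$. The other columns take at most $\sqrt D$ distinct values.

For each node with $D$ leaves, add up the coordinates that have the same short column, and multiply each sum by that column. Treat long columns individually. The expected cost is $O(D+\sqrt D\log D)=O(D)$ per node. Sketches of higher nodes are sums of their children's sketches, and cost $O(md/D)=O(d)$ in total. ∎

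Let $\rho(x)$ be the $\lceil m/8\rceil$-th largest absolute entry of $Tx$. For typical $x$,
$$\|x\|/2\le\rho(x)\le C_0\|x\|.$$
By linearity, $\rho((a-b)_v)$ takes $O(\lambda)$ time once the input points have been sketched.

**Lemma 3 (constant-factor bounds).** There are random numbers $R'_a\ge r_a$ with $\mathbb ER'_a=O(r_a)$. After $O(nd)$ expected preprocessing time, each can be computed in time $O(d+n/d^2)$.

*Proof.* Split $B$ into $\lceil n/d^3\rceil$ groups of size at most $d^3$. We use locality-sensitive hashing [8] within each group.

Draw $\lceil\sqrt d\rceil$ independent maps $\psi$. Each selects $48\lambda$ entries of $Tx$ uniformly with replacement and adds independent uniform integer shifts from $[W,2W)$. Here $W=n^{O(1)}$ is a sufficiently large power of two. Sort every group in the Morton order of every $\psi$. This costs $O(n\sqrt d\,\lambda^2)=O(nd)$.

Given $a$ and a group, find the predecessor and successor of $a$ in each order. Among these candidates choose the $b$ minimizing $\rho(a-b)$, and compute $\|a-b\|$. This costs $O(\sqrt d\,\lambda^2+d)=O(d)$ per group. Let $R'_a$ be the minimum of these distances and $R_a$.

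If $r_a=0$, then $R_a=0$. Otherwise consider the group containing a nearest point $b^*$. Let $\Delta$ be the power of two in $[1000C_0r_a,2000C_0r_a)$. The following three events hold together with probability $1-O(d^{-2})$.

- All differences $a-b$ in this group are typical. This fails with probability at most $d^{-3}$.
- For all $\psi$ and all $b$ in the group, $\|\psi(a)-\psi(b)\|_\infty\ge\|a-b\|/2$. Given typicality, each instance fails with probability at most $(7/8)^{48\lambda}\le d^{-9}$.
- Some $\psi$ puts $a$ and $b^*$ in one dyadic cube of side $\Delta$. Given typicality, each map does so independently with probability at least $(1-2/1000)^{48\lambda}\ge d^{-1/4}$.

On these events some candidate is within distance $2\Delta$ of $a$, so the chosen one is within $4C_0\Delta$. The events are independent of $R_a$. Hence $\mathbb ER'_a\le O(r_a)+O(d^{-2})\,\mathbb ER_a=O(r_a)$. ∎

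Sections 4–7 prove the following statement.

**Proposition 4.** Suppose we are given a distribution $\mathcal D$ on points $a\in A$ with $r_a>0$, bounds $R'_a\ge r_a$ on its support, and a power of two $\Gamma\le n^{O(1)}$. Let $f(a)=r_a/R'_a$. In expected time $O(nd+n\Gamma)$ one can compute $Z$ with
$$\mathbb E\,(Z-\mathbb E_{\mathcal D}f)^2=O(1/\Gamma).$$

**Proof of the Theorem.** Compute all $R_a$. Since $R_a=0$ exactly when $r_a=0$, discard these points. Keep each remaining $a$ independently with probability
$$\pi_a=\min\Big(1,\ \frac{C_1d^2}{\varepsilon^2}\cdot\frac{R_a}{\sum_{a'}R_{a'}}\Big).$$
If nothing is kept, output 0. At most $n$ points are kept, and $O(d^2/\varepsilon^2)$ in expectation. So computing their $R'_a$ takes expected time $O(nd+n/\varepsilon^2)$. Define
$$\mu'=\sum_{a\text{ kept}}r_a/\pi_a,\qquad S=\sum_{a\text{ kept}}R'_a/\pi_a .$$
Then $\mathbb ES=\sum_a\mathbb ER'_a=O(\mu)$. Since $r_a\le R_a$,
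$$\mathbb E(\mu'-\mu)^2\le\mathbb E\sum_{\pi_a<1}\frac{r_a^2}{\pi_a}\le\frac{\varepsilon^2\mu}{C_1d^2}\,\mathbb E\sum_aR_a\le\frac{4\varepsilon^2\mu^2}{C_1}.$$

Let $\mathcal D(a)=R'_a/(\pi_aS)$ on the kept points, so that $\mu'=S\,\mathbb E_{\mathcal D}f$. Apply Proposition 4 with fresh randomness and $\Gamma=\Theta(\varepsilon^{-2})$, and output $SZ$.

For suitable constants, Markov's inequality gives each of the following with probability at least $0.999$:

- $|\mu'-\mu|\le\varepsilon\mu/2$;
- $S\le C\mu$;
- $|Z-\mathbb E_{\mathcal D}f|\le\varepsilon/(2C)$;
- the running time is at most 1000 times the bound on its expectation.

Stop the algorithm at that time limit. When all four events hold, $|SZ-\mu|\le\varepsilon\mu$. ∎

## 4. Estimating one distance

Sketch all points with a fresh matrix $T$. Fix $a$ with $r_a>0$ and $b\in B$, and write $F=\|a-b\|^p\ge1$. The *precision* $k$ is always a power of two. We measure the error of an estimate $\hat F\ge0$ by
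$$\mathrm{err}(\hat F)=\min(1,|\ln(\hat F/F)|).$$
We will use the inequality $\min(1,|\ln z|)\le2|z-1|$.

We build a slow estimator that is accurate for all pairs and a fast one that is accurate for most pairs, and then combine them.

**Lemma 5 (slow estimator).** For $k\le d$, an estimate with $\|\mathrm{err}\|_{L^4}=O(k^{-1/2})$ can be computed in time $O(kD^2)$.

*Proof.* Let $x=a-b$. Walk down the coordinate tree, choosing a child $v$ with probability proportional to $\rho(x_v)^p$. For a leaf $i$ use the weight $|x_i|^p$. On reaching leaf $i$, return $|x_i|^p/\Pr[\text{the walk reaches }i]$. Return 0 if all weights at some step vanish. A walk costs $O(qD\lambda)=O(D^2)$.

With probability at least $1-d^{-5}$, $x_v$ is typical for every internal node $v$. Then each step to a child $v$ has probability at least $(2C_0)^{-p}\|x_v\|^p/\|x_{\mathrm{parent}(v)}\|^p$. So the returned value has mean $F$ and lies in $[0,(2C_0)^{pq}F]$. The average of $k$ walks has fourth central moment $O(F^4/k^2)$. Thus $\mathbb E\,\mathrm{err}^4=O(k^{-2})+d^{-5}=O(k^{-2})$. ∎

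### Pivots

We route distances through random pivots, in the spirit of distance oracles [9]. Draw $t$ pivots independently and uniformly from $B$. For each input point $z$, let $c(z)$ be the pivot $c$ minimizing $\rho(z-c)$. This costs $O(nt\lambda)=O(nd)$.

The *reference vectors* are the vectors $z-c(z)$ and all differences of two pivots. There are $O(n+t^2)=O(n)$ of them, and we compute all their norms. Put
$$M=\|a-c(a)\|^p+\|c(a)-c(b)\|^p+\|b-c(b)\|^p .$$
Call $(a,b)$ *good* if $M\le C_2F$, where $C_2$ is a large constant.

**Lemma 6.** For each $a$, the expected number of $b$ for which $(a,b)$ is not good is $O(n/t)$.

*Proof.* The expected number of points of $B$ strictly closer to $a$ than every pivot is at most $\sum_{j=1}^n(1-j/n)^t\le n/t$.

For any other $b$, some pivot is within $\|a-b\|$ of $a$, and hence within $2\|a-b\|$ of $b$. The $2t$ differences between $a$ or $b$ and the pivots are all typical, except with probability $2td^{-6}\le1/t$. When they are, $\|a-c(a)\|\le2C_0\|a-b\|$ and $\|b-c(b)\|\le4C_0\|a-b\|$. The triangle inequality then bounds $\|c(a)-c(b)\|$, and the pair is good. ∎

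### The fast estimator

For real $x,y$ let $\kappa(x,y)=|x|^p+|y|^p-|x-y|^p$. For $|y|\le|x|$ and $x\ne0$, the binomial series gives
$$\kappa(x,y)=|y|^p+\sum_{\nu\ge1}\gamma_\nu|x|^p(y/x)^\nu,\qquad\gamma_\nu=(-1)^{\nu+1}\binom p\nu .\tag{1}$$
Here $\gamma_1\le2$, and $|\gamma_\nu|\le2/(\nu(\nu-1))$ for $\nu\ge2$. Both $|y|^p$ and $|x|^{p-1}|y|$ are at most $|xy|^{p/2}$. By symmetry, $|\kappa(x,y)|\le5|xy|^{p/2}$ for all $x,y$. This bound lets us estimate sums of $\kappa$ by coordinated sampling, as is done for inner products [10].

**Lemma 7 (fast estimator).** Fix the pivots and the map $c$. After $O(nd)$ preprocessing, for any pair and any $k$ one can compute in time $O(k)$ a number $P_k$ with
$$\Pr[\,|P_k-F|>\delta M\,]=O\big((k\delta^2)^{-5}\big)\qquad(0<\delta\le1).\tag{2}$$

*Proof.* For $k\ge d$ let $P_k=F$. For $k<d$ proceed as follows.

Draw independent uniform $u_1,\dots,u_d\in(0,1]$, shared by all vectors. For a reference vector $v$ define
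$$\pi_k(v,i)=\min(1,k|v_i|^p/\|v\|^p),\qquad L_k(v)=\{i:u_i\le\pi_k(v,i)\},$$
with $\pi_k(0,i)=0$. These lists are nested in $k$. Bucket the coordinates by the first $k$ at which they enter. This builds all lists of $v$ in time $O(d)$.

Put $x=a-c(b)$ and $y=b-c(b)$, so that $F=\|x\|^p+\|y\|^p-\sum_i\kappa(x_i,y_i)$. Let
$$\alpha_i=\max\{\pi_k(a-c(a),i),\ \pi_k(c(a)-c(b),i)\},\qquad\beta_i=\pi_k(y,i).$$
From three lists we can evaluate
$$\sum_{u_i\le\alpha_i}\frac{|x_i|^p}{\alpha_i}+\|y\|^p-\sum_{u_i\le\min(\alpha_i,\beta_i)}\frac{\kappa(x_i,y_i)}{\min(\alpha_i,\beta_i)} .\tag{3}$$
This has mean $F$, because $\alpha_i=0$ forces $x_i=0$ and $\beta_i=0$ forces $y_i=0$.

If $\alpha_i<1$, then $|x_i|^p\le2\alpha_iM/k$. If $\beta_i<1$, then $|y_i|^p\le\beta_iM/k$. Terms sampled with probability 1 contribute no variance. Since $\kappa(x_i,y_i)^2\le25|x_i|^p|y_i|^p$, each sum in (3) has variance
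$$O(M/k)\,(\|x\|^p+\|y\|^p)=O(M^2/k).$$

We treat any list $L_k(v)$ with more than $2k$ elements as empty, so evaluation always takes time $O(k)$. By Chernoff's bound, this affects (3) with probability at most $3e^{-k/3}=O(1/k)$. By Chebyshev, the result therefore deviates from $F$ by more than $\delta M$ with probability $O(1/(k\delta^2))$. Let $P_k$ be the median of nine independent copies. ∎

### The combined estimator

Define $\mathrm{Est}(a,b,k)$ as follows. If $k\ge d$, return $F$. Otherwise compute $P_k,P_{2k},P_{4k},\dots,P_{kD^2}$ in turn, and return the first value that is at least $M/(2C_2)$. If all are rejected, return the slow estimate at precision $k$.

**Lemma 8.** For every pair, $\|\mathrm{err}(\mathrm{Est}(a,b,k))\|_{L^4}=O(k^{-1/2})$. If $\tau_b$ is the time spent after computing $P_k$, then for every $a$,
$$\Big(\frac1n\sum_{b\in B}\mathbb E\tau_b^4\Big)^{1/4}=O(1+k/D).$$

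*Proof.* If $P_{k'}$ is returned, its error is at most
$$\min(1,2|F/P_{k'}-1|)\le4C_2\min(1,|P_{k'}-F|/M).$$
By (2), the right side has $L^4$ norm $O(k'^{-1/2})$. Summing over $k'=k,2k,\dots$ and adding the bound of Lemma 5 proves the first claim.

We have $\tau_b=O(k')$, where $k'$ is the last rejected precision, and $\tau_b=O(1)$ if there is no rejection. For a good pair, (2) shows that $P_{k'}$ is rejected with probability $O(k'^{-5})$. So, conditional on goodness, $\mathbb E\tau_b^4=O(1+\sum_{k'}1/k')=O(1)$.

Every pair has $\tau_b=O(kD^2)$. By Lemma 6, pairs that are not good contribute $O(k^4D^8/t)=O((k/D)^4)$ to the average. ∎

This proof uses only property (2) of $P_k$, so it also applies to the variant below.

## 5. Evaluating many pairs at once

We combine Matoušek's bucketing method for dominance products [11] with Strassen's algorithm [12]. The latter multiplies $g\times g$ matrices in $O(g^{\log7})=O(g^{3-1/6})$ ring operations.

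**Lemma 9.** Let $s\ge2$ be a power of two and $g=s^{96}$. Suppose $g\le k<d$ and $g\le\sqrt n$. There is a variant of $P_k$ satisfying (2) that can be evaluated on all of $Q\times B$, for any $Q\subseteq A$, in time $O((|Q|+g)\,nk/s)$. Its value on a pair does not depend on $Q$.

*Proof.* Write $\kappa=\kappa_1+\kappa_2$, where $\kappa_1$ truncates (1) after $\nu=s$. The roles of $x$ and $y$ are exchanged when $|y|>|x|$. Then
$$|\kappa_1|\le5|xy|^{p/2},\qquad|\kappa_2|\le(2/s)|xy|^{p/2}.$$
In (3), estimate the $\kappa_1$ sum at precision $k$ and the $\kappa_2$ sum at precision $k/s^2$. Both variances are $O(M^2/k)$. Since $k/s^2\ge\sqrt k$, oversized lists still have probability $O(1/k)$. So the median of nine copies satisfies (2). Direct evaluation of the $\kappa_2$ sum costs $O(s\cdot k/s^2)=O(k/s)$ per pair.

Split $Q$ into blocks of at most $g$ points. Split $B$ into blocks of at most $g$ points with a common pivot; there are at most $n/g+t=O(n/g)$ of these. It suffices to handle one pair of blocks in time $O(g^2k/s)$.

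The pivot $c(b)$ is now fixed. Each $a$ supplies at most $4k$ sampled *entries* $(i,x_i,\alpha_i)$, and each $b$ supplies at most $2k$ entries $(i,y_i,\beta_i)$. The first two terms of (3) cost $O(gk)$ in total. It remains to sum, for each $(a,b)$, the quantity
$$\kappa_1(x_i,y_i)\max(1/\alpha_i,1/\beta_i)\tag{4}$$
over their common sampled coordinates.

Comparing $|x_i|$ with $|y_i|$, and $\alpha_i$ with $\beta_i$, gives four *cases*. In a tie, the entry of $a$ counts as larger. In each case, (1) writes (4) as a sum of $s+1$ products of an $a$-factor and a $b$-factor.

Round each factor to an $O(s)$-word fixed-point number, in a way that depends only on its entry. Factors have size at most $n^{O(s)}$, and the products that occur have size at most $n^{O(1)}$. So we can make the change in (4) at most $n^{-C}$. All later arithmetic is exact and costs $O(s^2)$ per operation. The result therefore does not depend on the blocks.

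For each coordinate, sort its at most $2g$ entries twice: by absolute value and by probability. Cut both orders into *buckets* of $g/s^4$ consecutive entries.

There are $O(gk\cdot g/s^4)$ pairs of entries that share a bucket in at least one order. Evaluate each such pair once, directly, in time $O(s^3)$. The total is $O(g^2k/s)$.

All other pairs occur in coordinates with more than $g/s^4$ entries. There are $O(ks^4)$ such coordinates. The *type* of an entry is its pair of buckets, so each coordinate has $O(s^8)$ types. For two entries that share no bucket, their types determine the case.

Form a vector for each point, indexed by (coordinate, type, case, term). Its length is $O(ks^{13})$.

- For each entry of $b$, insert its factors at its own type, in all four cases.
- For each entry of $a$ and each type sharing no bucket with it, insert its factors at that type, in the single case that applies.

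All other positions are zero. The inner product of the vectors of $a$ and $b$ is exactly their remaining sum. We obtain all inner products from $O(ks^{13}/g)$ products of $g\times g$ matrices, in time
$$O\big((ks^{13}/g)\cdot g^{3-1/6}\cdot s^2\big)=O(g^2k/s).$$
Sorting and forming the vectors cost $O(gks^{16})$, which is smaller. ∎

## 6. Estimating a nearest-neighbor distance

A union bound over $B$ would cost a factor depending on $n$. We avoid it with median elimination [13]. Our estimates share randomness, so we give an analysis that allows arbitrary dependence.

Fix $a$, a precision $k$, and a starting round $h\in\{1,\dots,H\}$. Let $n_i=n/2^i$, and let $k_i$ be $k2^{2i/3}$ rounded up to a power of two. Start with all of $B$. In round $i=h,\dots,H$, compute $\mathrm{Est}(a,b,k_i)$ for the surviving points and keep the $n_i$ points with the smallest estimates. Let $Y$ be the last estimate of the final survivor, and put
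$$X(a)=\min(1,Y^{1/p}/R'_a).$$

**Lemma 10.** We have $\mathbb E(X(a)-f(a))^2=O(1/k)$. Apart from computing the $n$ values $P_{k_h}$ in the first round, the expected time is
$$O\big(n(1+k_h/D+k2^{-h/12})\big).$$

*Proof.* For the analysis, define the round-$i$ estimate for every $b\in B$, whether or not it is computed. Let $e_i(b)$ be its error. Let $\theta_i$ be the $\lceil n_i/4\rceil$-th largest of these $n$ errors. Call $b$ *$i$-bad* if $e_i(b)>\theta_i$. Fewer than $n_i/4$ points are $i$-bad.

Since $\theta_i^4\le(4/n_i)\sum_be_i(b)^4$, Lemma 8 gives
$$\|\theta_i\|_{L^4}=O(2^{i/4}k_i^{-1/2})=O(2^{-i/12}k^{-1/2}).$$
Let $b^*$ be nearest to $a$, and let $E=\sum_{i=h}^H(e_i(b^*)+2\theta_i)$. Then $\|E\|_{L^4}=O(k^{-1/2})$. We show that $|X(a)-f(a)|\le E$ always holds.

This is trivial if $E\ge1$. Assume $E<1$, so the truncation in $\mathrm{err}$ is inactive for $b^*$ and for points that are not bad. Let $\sigma_i$ be the natural logarithm of the largest estimate kept in round $i$, and let $v^*=\ln r_a^p$.

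Among the $n_i$ points kept in round $i$, fewer than $n_i/4+n_i/8$ are $i$-bad or $(i+1)$-bad. At least $n_{i+1}$ points are neither, and each of them has next log-estimate at most $\sigma_i+\theta_i+\theta_{i+1}$. Hence
$$\sigma_{i+1}\le\sigma_i+\theta_i+\theta_{i+1}.$$
Let $i$ be the round in which $b^*$ is eliminated, or $H$ if it survives. Then $\sigma_i\le v^*+e_i(b^*)$, and so $\sigma_H\le v^*+E$. No point is $H$-bad, so also $\sigma_H\ge v^*-\theta_H$. The map $z\mapsto\min(1,e^{z/p}/R'_a)$ is 1-Lipschitz, which proves the claim.

For the time, the first round costs $O(n(1+k_h/D))$ beyond the values $P_{k_h}$, by Lemma 8 and linear-time selection. In round $i>h$, whichever points survive, Hölder's inequality gives
$$\sum_{b\text{ surviving}}\tau_b\le n_{i-1}^{3/4}\Big(\sum_{b\in B}\tau_b^4\Big)^{1/4}.$$
By Lemma 8, that round has expected cost $O(n2^{-3i/4}k_i)=O(nk2^{-i/12})$. Summing over $i>h$ finishes the proof. ∎

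## 7. Proof of Proposition 4

We use multilevel Monte Carlo [14]. Let $J=\min(\lambda,\log\Gamma)$. For $0\le j\le J$ put
$$\omega_j=1+\min(j,J-j),\qquad N_j=\Gamma2^{-j}\omega_j^2 .$$
Note that $\sum_j\omega_j^{-2}=O(1)$.

Let $X_j$ be the estimator of Lemma 10 with $k=2^j$. We choose its starting round so that evaluating it at $O(N_j)$ points takes expected time
$$O(N_j\,n\,2^j\omega_j^{-4})=O(n\Gamma\omega_j^{-2}).\tag{5}$$

If $\omega_j$ is below a sufficiently large constant, take $h=1$ and evaluate directly.

Otherwise take $h=\lceil48\log\omega_j\rceil$, so that $k_h=O(2^j\omega_j^{32})$. Use Lemma 9 for the first round, with $s$ equal to $\omega_j^{36}$ rounded up to a power of two. The quantities $2^j$, $2^{J-j}$, $D$ and $n$ are all at least $2^{\Omega(\omega_j)}$, while $2^h$ and $g=s^{96}$ are polynomial in $\omega_j$. Therefore
$$h\le H,\qquad g\le k_h<d,\qquad g\le\min(N_j,\sqrt n),\qquad s\le D.$$
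By Lemmas 9 and 10, the expected cost is $O(N_jn(k_h/s+1+2^{j-h/12}))$. This proves (5).

Set $X_{-1}=0$. For each $j$, draw $N_j$ independent points $a_{j,l}$ from $\mathcal D$. An alias table gives $O(1)$ time per draw after $O(n)$ preprocessing. Output
$$Z=\sum_{j=0}^J\frac1{N_j}\sum_{l=1}^{N_j}\big(X_j(a_{j,l})-X_{j-1}(a_{j,l})\big).$$
If a value $X_j(a)$ is needed more than once, reuse it.

**Time.** Each $X_j$ is needed only at the samples of levels $j$ and $j+1$, which number $O(N_j)$. Summing (5) and adding the preprocessing gives $O(nd+n\Gamma)$.

**Error.** Regard all randomness defining the functions $X_j$ as drawn in advance, and condition on it. The samples are then independent, and the mean of $Z$ telescopes to $\mathbb E_{\mathcal D}X_J$. The conditional variance is at most $\sum_j\mathbb E_{\mathcal D}(X_j-X_{j-1})^2/N_j$. The squared bias is at most $\mathbb E_{\mathcal D}(X_J-f)^2$.

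Now average over the functions. Lemma 10 and the bound $0\le X_0\le1$ give $\mathbb E(X_j(a)-X_{j-1}(a))^2=O(2^{-j})$. So the expected variance is
$$\sum_jO(2^{-j}/N_j)=O\Big(\Gamma^{-1}\sum_j\omega_j^{-2}\Big)=O(1/\Gamma).$$
If $J=\lambda$, all estimates at level $J$ are exact, and $X_J=f$. Otherwise $2^J=\Gamma$, and Lemma 10 bounds the expected squared bias by $O(1/\Gamma)$. This proves Proposition 4, and with it the Theorem. ∎

## 8. Remarks

**Real inputs.** In the real-number model of [1], which has a floor operation, we obtain time $O(n(d+\log n+\varepsilon^{-2}))$.

By [1, Appendix A.3], in time $O(nd+n\log n)$ one finds, with high probability, a number $\eta$ with $\mu\le\eta\le n^{O(1)}\mu$. If $\eta=0$, output 0. Otherwise impose a randomly shifted grid of side $\Delta=1000d\eta$. With probability at least $0.999$, it separates no $a$ from its nearest neighbor.

Number the occupied cells by string sorting, in time $O(nd+n\log n)$. Replace each point by its offset within its cell, and append a coordinate equal to $2d\Delta$ times the cell number. This preserves every $r_a$. Rounding to multiples of $\varepsilon\eta/n^{C}$ and rescaling gives an instance with polynomially bounded integer coordinates.

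**Limitations.** The constants are large, especially in Section 5, and we make no claim about practical speed. We also do not prove that the term $n/\varepsilon^2$ is necessary when $\varepsilon\ll d^{-1/2}$.
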